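# (Dis)assortative Partitions at Fixed Degree: Exact Bipartitions and an Algorithmic Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partition of a $d$-regular graph into two groups is $H$-assortative if each node has at least $H$ neighbors in its own group. Behrens, Arpino, Kivva and Zdeborová conjectured that on random regular graphs such partitions are easy to find for $H\le\lceil d/2\rceil$ and hard to find for larger $H$. We prove the first half for every $d\ge3$: exactly balanced partitions with no violated constraint exist, are exponentially numerous, and can be found in expected linear time. The same holds for disassortative partitions, for arbitrary $\pm1$ couplings, and on every $d$-regular graph of sufficiently large girth. For $2H-d\ge3$ we prove the second half for all algorithms of sublinear sensitivity, including local algorithms and polynomials of degree $o(n)$. Together the two results cover every $H$ when $d$ is odd, and every $H\neq d/2+1$ when $d$ is even.

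## 1 Introduction

Consider a simple $d$-regular graph $G=(V,E)$ on $n$ nodes, with $d\ge 3$ fixed and a coupling $J_{ij}\in\{\pm1\}$ on each edge. A configuration $x\in\{\pm1\}^V$ splits the nodes into groups $V_+$ and $V_-$. It is a *bipartition* if the group sizes differ by at most one. An edge is *satisfied* if $J_{ij}x_ix_j=1$, and the *field* at node $i$ is
$$h_i=\sum_{j\in\partial i}J_{ij}x_ix_j .$$
With both groups non-empty, the constraints $h_i\ge 2H-d$ describe $H$-assortative partitions when $J\equiv1$, and $(d+1-H)$-disassortative partitions when $J\equiv-1$.

A node is *stable* if $h_i\ge0$, and a configuration is stable if all its nodes are. This is the case $H=\lceil d/2\rceil$. Such partitions are also called internal or friendly for $J\equiv1$, and external or unfriendly for $J\equiv-1$.

*Greedy descent* flips unstable nodes one at a time. Each flip increases the number of satisfied edges, so it reaches a stable configuration within $dn/2$ flips. However, it gives no control over the group sizes, and for $J\equiv1$ it may empty one group.

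Behrens et al. [BAKZ22] used the cavity method and simulations to predict that on random regular graphs the problem turns from easy to hard just above $H=\lceil d/2\rceil$. They asked for a proof of the easy side for all $d$, on random graphs and possibly on all graphs of large girth. We give that proof, and a complementary lower bound for a broad class of algorithms.

## 2 Related Work

**Partitions without a size constraint.** Regular graphs of girth at least five have internal partitions [Diw00], as do those without 4-cycles [MY19]. For random regular graphs, see [LL20] for even $d$ and [CFNS25] for $d=5$. All large 5-regular and 8-regular graphs have them as well [LZ26]. These results do not produce bipartitions.

**Bipartitions.** The closest positive result is due to Anastos, Cooley, Kang and Kwan [ACKK23]. Using lazy random dynamics, they show that large bounded-degree graphs have bipartitions in which all but $\varepsilon n$ nodes are stable, for $J\equiv1$ and for $J\equiv-1$. Lemma 6 below is a variant of their argument.

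The exceptional nodes cannot be removed in general: there are regular graphs without internal bipartitions [BTV10] and without external ones [SYIMS26]. Exact external bipartitions are known in degrees three and four, under mild hypotheses [BL16, EB26, BS26]. We know of no earlier exact result for general fixed $d$, either on random graphs or at large girth. Flips of improving sets of nodes are also used in [BBD+25] to compute locally optimal cuts without a size constraint.

**Positive margins and hardness.** The largest achievable margin was determined for $G(n,1/2)$ in [MSS23]. It was also determined in [DGZ23] for spin glasses and Erdős–Rényi graphs of diverging degree, allowing a vanishing fraction of violations and under numerically checked assumptions.

Huang and Sellke [HS25] proved that polynomials of degree $o(n)$ cannot find gapped states in the Sherrington–Kirkpatrick model. That setting corresponds to margins $2H-d$ of order $\sqrt d$ with $d\to\infty$. Section 7 follows their version of the ensemble overlap gap method [CGPR19], including their positive correlation argument. Its new ingredient is a counting argument that works at margin three and at every fixed degree.

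Theorem 1 of [BAKZ22] shows that solutions with $2H-d\ge3$ are isolated in a single graph. This alone does not exclude any algorithm, since the constant configuration is also isolated.

## 3 Main results

Constants may depend on $d$. We write w.h.p. for "with probability tending to one as $n\to\infty$".

**Existence and algorithms for $H\le\lceil d/2\rceil$.**

**Theorem 1.** *For every $d\ge3$ there are constants $c>0$ and $g$, and a randomized algorithm, such that the following holds*

*(i) w.h.p. for a uniformly random $d$-regular graph, and*

*(ii) for every $d$-regular graph of girth at least $g$.*

*For all couplings $J$ and every integer $n_+$ with $|n_+-n/2|\le cn$, there are at least $2^{cn}$ stable configurations with $|V_+|=n_+$. The algorithm finds one in expected time $O(n)$.*

In particular, $\lceil d/2\rceil$-assortative bipartitions exist and have positive entropy, and so do their disassortative and spin glass counterparts. The constants we obtain are far from practical.

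**Hardness for $2H-d\ge3$.** A *rewiring* picks two half-edges independently and uniformly and exchanges their positions, so that edges $ii',jj'$ become $ji',ij'$. An algorithm $\mathcal A$ maps a graph and a random seed $\omega$ to a configuration. Its *sensitivity* is
$$\mathbb E\big[\operatorname{dist}(\mathcal A(G,\omega),\mathcal A(G',\omega))\,\mathbf 1\{G'\text{ is simple}\}\big],$$
where $G$ is a random $d$-regular graph, $G'$ is $G$ after one rewiring, and dist is the Hamming distance.

**Theorem 2.** *Let $d\ge3$, $\alpha>0$, and $J\equiv1$ or $J\equiv-1$. There is $\delta=\delta(d,\alpha)>0$ with the following property. On a random $d$-regular graph, any algorithm of sensitivity $o(n)$ has probability $o(1)$ of returning a configuration in which both groups have at least $\alpha n$ nodes and at most $\delta n$ nodes have $h_i\le2$.*

Local algorithms of radius $r$ have sensitivity $O((d-1)^r)$, so they are covered up to radius $0.99\log_{d-1}n$. Rounded polynomials of degree $o(n)$ are covered by Appendix A.2. The constant $\delta$ does not depend on the algorithm.

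For exact solutions with $2H-d\geq3$, the condition on group sizes is automatic for a suitable $\alpha$. If $J\equiv1$, each group induces minimum degree at least three, so it has linear size w.h.p. by Lemma 3 below. If $J\equiv-1$, each node has a neighbor in the other group, so each group has at least $n/(d+1)$ nodes.

| margin $2H-d$ | values of $H$ | result on random $d$-regular graphs |
|---|---|---|
| at most 1 | $H\le\lceil d/2\rceil$ | exact bipartitions in linear time |
| 2 | $d$ even, $H=d/2+1$ | open |
| at least 3 | all other $H$ | algorithms of sensitivity $o(n)$ fail |

For each $\delta>0$, the local rule of Section 5 has bounded sensitivity and w.h.p. returns a nearly balanced configuration with at most $\delta n$ unstable nodes. Hence, for odd $d$, the value $\lceil d/2\rceil$ is the exact threshold for solving the problem to arbitrary accuracy with sublinear sensitivity.

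**What remains open.** We do not settle margin two, and Theorem 2 does not cover all polynomial-time algorithms. Nor do we prove that solutions of margin at least three exist at fixed degree. The cavity method predicts that they do for odd $d\ge31$ and even $d\ge72$ [BAKZ22].

## 4 Avalanches from few defects are small

We first give a condition under which greedy descent changes few nodes.

The configuration model is a uniform perfect matching of $dn$ half-edges. It is simple with probability bounded away from zero, and is then a uniform $d$-regular graph. For fixed $T$, w.h.p. the ball of radius $T$ is a tree around all but $o(n)$ nodes [Wor99]. We also need a standard sparsity estimate, proved in Appendix A.1.

**Lemma 3.** *For $0<\gamma\le1$ there is $a_\gamma>0$ such that the following holds in the configuration model. W.h.p., no set $S$ with $|S|\le a_\gamma n$ spans more than $(1+\gamma)|S|$ edges. For $\beta>0$, the probability that some set with $\beta n\le|S|\le a_\gamma n$ does so is at most $2^{1-\beta n}$.*

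Call a node *weak* if $h_i\le1$. A *weak path* is a path of weak nodes joined by satisfied edges. A set $D\subseteq V$ *covers* $x$ if it contains every unstable node and meets every weak path with 16 nodes.

We bound the spread of flips by integer warnings on directed edges. Put $Q=64$. For a set $R$ of directed edges and $\kappa\in\{1,2\}$, define
$$
\mathcal F_{\kappa,R}(w)^{i\to j}=
\begin{cases}
Q,& (i\to j)\in R,\\[2pt]
\min\Big\{Q,\ \big(\sum_{k\in\partial i\setminus j}w^{k\to i}-\kappa\big)_+\Big\},&\text{otherwise.}
\end{cases}
$$
This map is monotone. Its iterates from zero increase to a least fixed point $w_{\kappa,R}$, which lies below every $w\ge0$ with $\mathcal F_{\kappa,R}(w)\le w$. We identify a set of nodes with the directed edges leaving its nodes, and write $\|w\|_0$ for the number of non-zero entries of $w$. Note that $w_{2,R}\le w_{1,R}$.

**Lemma 4.** *If $D$ covers $x$, greedy descent from $x$ flips at most $\|w_{2,D}\|_0$ distinct nodes.*

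*Proof.* The words weak and satisfied refer to the initial configuration $x$. Let $i\notin D$ be a node that gets flipped. Its field starts non-negative and is negative just before its first flip. So $i$ is joined by a satisfied edge to a node flipped earlier, and to two such nodes if $i$ is not weak. Choose one such node if $i$ is weak and two otherwise, and call them the parents of $i$. Nodes of $D$ have no parents.

For a flipped node $i$, let $\ell(i)=0$ if $i\in D$ or $i$ is not weak. Otherwise let $\ell(i)$ be one more than the value at its parent. Since $D$ covers $x$, we have $\ell(i)\le15$.

We claim that $w_{2,D}^{i\to j}\ge Q-2\ell(i)$ whenever $j\in\partial i$ is not a parent of $i$. We use induction on the time of the first flip, noting that $i$ is never a parent of its own parents. The claim is clear for $i\in D$. A weak node loses at most two relative to its parent. A node with two parents receives at least $2(Q-30)\ge Q+2$, so it sends $Q$.

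As $d\ge3$, every flipped node has a neighbor that is not a parent, and thus sends a positive warning. ∎

**Lemma 5.** *Suppose that no set $S$ of at most $an$ nodes spans more than $(1+\frac1{4Q})|S|$ edges. If $|D|\le an/(8Q+1)$, then $\|w_{1,D}\|_0\le C_0|D|$, where $C_0=(8Q+1)d^{Q+1}$.*

*Proof.* Assume $D\ne\emptyset$. We use a standard closure argument. Start with $U=D$. As long as possible, add to $U$ a set $A$ of at most $2Q$ new nodes that brings more than $|A|$ new spanned edges.

After $4|D|$ additions we would have $|U|\le(8Q+1)|D|$, and $U$ would span at least $|U|+3|D|>(1+\frac1{4Q})|U|$ edges. So the process stops earlier, with $|U|\le(8Q+1)|D|$.

We show by induction over the iterates of $\mathcal F_{1,D}$ that a value $s>0$ on $i\to j$ implies a non-backtracking walk from $i$ to $U$, of length at most $Q-s$, whose first step is not to $j$. This is trivial for $i\in U$.

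Let $i\notin U$, and suppose that two incoming values are positive. They give two non-backtracking walks from $i$ to $U$, of length at most $Q$ and with different first edges. Stop each when it first meets $U$, and let $A$ be the set of their nodes outside $U$. Each node of $A$ has at least two neighbors in $A\cup U$, and some node of $A$ has a neighbor in $U$. Thus $A$ brings more than $|A|$ edges and could have been added, a contradiction.

So exactly one incoming value is positive. It equals $s+1$, and extending its walk by one edge completes the induction. Hence positive warnings leave only nodes within distance $Q-1$ of $U$, which gives the bound. ∎

## 5 A local rule leaves few defects and many switches

Attach finitely many independent fair bits to each node, directed edge and three-node path. A *local rule of range $T$* computes its output at a node from the labeled ball of radius $T$, with its couplings and bits. Such a ball has at most $d^{T+1}$ nodes.

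### 5.1 Descent with three-node moves

A *move* is an unstable node or a weak path with three nodes. Start from independent uniform spins. In each round, activate every node and every three-node path independently with probability $1/2$. Flip all nodes of a move if the move is activated and no other activated object lies within distance one of it.

**Lemma 6.** *On the $d$-regular tree, the law of the process of satisfied edges is invariant under automorphisms and does not depend on $J$. The probability $p_t$ that a given node lies in a move after $t$ rounds tends to zero.*

*Proof.* On a tree we can write $J_{ij}=\sigma_i\sigma_j$. The substitution $x_i\mapsto\sigma_ix_i$ preserves the initial law and reduces to $J\equiv1$. This gives the first statement.

Fix $\tau$ and run $\tau$ rounds on a finite $d$-regular graph whose girth is so large that $p_0,\dots,p_\tau$ are the same as on the tree. Flipping an unstable node gains $-h_i\ge1$ satisfied edges. Flipping a weak path $ijk$ gains $4-h_i-h_j-h_k\ge1$. Moves flipped in the same round are disjoint and non-adjacent, so their gains add.

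Each move is flipped with probability at least some $b=b(d)>0$. Therefore $\sum_{t<\tau}b\,p_tn/3\le dn/2$ for every $\tau$, and $\sum_tp_t<\infty$. ∎

### 5.2 Reserving switches

To fix the group sizes exactly, we reserve small adjustable structures in advance, as in the absorption method of extremal combinatorics.

A *switch* with center $o$ is a set $A$ of at most three nodes, all within distance one of $o$, such that every node within distance one of $A$ is stable both before and after flipping $A$. This property depends only on the spins within distance three of $o$. The *step* of the switch is $-\sum_{i\in A}x_i$, the change in $|V_+|$ caused by flipping it.

**Proposition 7.** *There is $c=c(d)>0$ such that for every $\varepsilon>0$ there is a local rule, of some range $T$, with the following properties. On every $d$-regular graph with couplings it returns a configuration $x$, a set $D$ covering $x$, and a family of switches whose centers are more than 20 apart. Moreover:*

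*(a) $\mathbb E x_i=0$ for all $i$.*

*(b) On the tree, the law of $D$ is invariant under automorphisms and does not depend on $J$, and $\mathbb P(i\in D)\le\varepsilon$.*

*(c) Suppose at least $n/2$ nodes have a tree as their $T$-ball. Then, for $Z=\{\pm1\}$ or for $Z=\{\pm2,\pm3\}$, the expected number of switches of step $z$ is at least $10cn$ for each $z\in Z$.*

*Proof.* Let $\varepsilon'\le1/2$ be small in terms of $d$ and $\varepsilon$, and choose $t$ with $p_t\le\varepsilon'$. The rule has three stages.

1. A *candidate* with center $o$ is the node $o$ if $d$ is even, and a path $o'oo''$ if $d$ is odd. Mark each candidate with probability $1/2$. A marked candidate is a *site* if no other marked candidate has its center within distance 20 of $o$.

2. Delete the nodes of all sites. Replace each edge from a remaining node to a deleted node by an edge to the root of a new $(d-1)$-ary tree, with all new couplings equal to $+1$. Run $t$ rounds of the dynamics on the resulting $d$-regular graph $\tilde G$. Only a bounded part of each new tree matters, and its bits are stored on the replaced edge. A remaining node of $G$ that ends in a move of $\tilde G$ is a *defect*. Let $y$ be the resulting configuration on $G$, with fresh uniform spins on the sites.

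3. A site is *clean* if the 8-ball around its center induces a tree and contains no defect. At each clean site, run greedy descent restricted to the 5-ball around its center, always flipping the unstable node of smallest label. Call the result $x$.

Let $D$ consist of the defects and the 8-balls around the centers of sites that are not clean.

Negating all initial spins negates $x$, which gives (a). On the tree, a node of $D$ has a defect within distance 16. So Lemma 6, applied conditionally on the sites, gives (b) once $d^{17}\varepsilon'\le\varepsilon$.

*The set $D$ covers $x$.* Take a clean site with node set $P$ and center $o$. Let $W$ be the set of neighbors of $P$ outside $P$. The nodes of the 5-ball outside $P\cup W$ are stable under $y$. Hence, during stage 3, the union of $P\cup W$ with the nodes flipped so far stays connected.

In a tree, a node outside a connected set has at most one neighbor in it. So a node outside $P\cup W$ can flip for the first time only if, under $y$, it is weak and its edge toward $P\cup W$ is satisfied. Three such nodes in a row would form a move of $\tilde G$. Thus all flips occur within distance two of $P\cup W$, and so within distance four of $o$. No field outside the 5-ball changes.

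It follows that a node outside $D$ and outside the 5-balls of clean sites has the same spin and field as in $\tilde G$, and is stable. The nodes in those 5-balls are stable by stage 3.

A weak path avoiding $D$ cannot have three consecutive nodes outside those 5-balls. Since centers are far apart, such a path with at least three nodes lies in the 7-ball of a single clean site. That ball is a tree, so the path has at most 15 nodes.

*Proof of (c).* Condition on the sites, and take a site whose center has a tree as its $T$-ball, with $T$ large compared to $t$. Call $i\in W$ *robust* if its $d-1$ edges not leading to $P$ contribute at least 1 to its field under $y$. A robust node is stable whatever the spins on $P$ are.

At any stable node, there is an edge whose removal leaves a contribution of at least 1: take an unsatisfied edge, or any edge if all are satisfied. By the invariance in Lemma 6, each $i\in W$ is therefore robust with probability at least $(1-\varepsilon')/d$. By spin symmetry, it is robust and has a prescribed spin with probability at least $1/(4d)$.

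The nodes of $W$ lie in different branches once $P$ is deleted, so these events are independent. Hence, with probability at least
$$\tfrac18(4d)^{-3d}-d^9\varepsilon'\ \ge\ \tfrac1{16}(4d)^{-3d},$$
the site is clean, all of $W$ is robust, and $y$ takes any prescribed values on $P\cup W$.

For $i\in P$ write $f_i=\sum_{j\in\partial i\cap W}J_{ij}y_j$. For odd $d$, call a candidate *positive* if $J_{o'o}=J_{oo''}=1$. We prescribe one of the following patterns.

| case | pattern | switch | step |
|---|---|---|---|
| $d$ even | $f_o=0$ | $\{o\}$ | $\pm1$ |
| $d$ odd | $o'o$ and $oo''$ satisfied, $f_{o'}=f_{o''}=0$, $f_o=\pm1$ | $\{o',o,o''\}$ | $\pm3$ if positive, otherwise $\pm1$ |
| $d$ odd, positive | $o'o$ satisfied, $f_{o'}=0$, $f_o=-y_{o''}$, $f_{o''}=(d-1)y_{o''}$ | $\{o',o\}$ | $\pm2$ |

Parity allows each pattern, with either sign of the step. In each of them, all nodes of $P\cup W$ are stable before and after the indicated flip. Stage 3 then does nothing at this site, and the rule returns the indicated switch.

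Finally, each candidate is a site with probability bounded below in terms of $d$ alone. At least $n/2$ candidates have a tree as the $T$-ball of their center. For odd $d$, at least half of these are positive or at least half are not. This gives (c), with $c$ independent of $\varepsilon$. ∎

## 6 Partitions for $H\le\lceil d/2\rceil$ are easy

We now prove Theorem 1. Apply Proposition 7 with
$$\varepsilon=\min\Big\{\frac{a_{1/(4Q)}}{16Q+2},\ \frac{c}{20(C_0+1)}\Big\}.$$

### 6.1 Exact balancing

Call an output of the rule *good* if

- $\big||V_+|-n/2\big|\le cn$,
- for one of the two sets $Z$, there are at least $5cn$ switches of each step in $Z$, and
- $\|w_{2,D}\|_0\le cn$.

From a good output, run greedy descent. By Lemma 4 it reaches a stable configuration after changing at most $cn$ nodes. Each changed node spoils at most one switch, so at least $4cn$ switches of each step in $Z$ survive. Any subfamily of these can be flipped without losing stability.

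The size of $V_+$ now differs from $n_+$ by at most $3cn$. Correct this using steps $\pm1$, or using steps $\pm2$ and at most one step $\pm3$. For large $n$ this takes at most $3cn$ switches of any one step. At least $cn$ disjoint pairs of unused switches with opposite steps remain. They give $2^{cn}$ stable configurations with $|V_+|=n_+$.

Goodness can be checked in linear time. It therefore suffices to produce a good output with probability at least $1/2$ in expected linear time, and to repeat until one appears.

### 6.2 Random regular graphs

W.h.p. the graph satisfies the hypothesis of Lemma 5 with $a=a_{1/(4Q)}$, and all but $o(n)$ of its $T$-balls are trees. Fix such a graph and any couplings.

The size of $V_+$, the size of $D$ and the switch counts are sums of $n$ bounded local terms, so each has variance $O(n)$. By Proposition 7 and Chebyshev's inequality, with probability $1-o(1)$ the first two conditions for goodness hold and $|D|\le2\varepsilon n$. Lemma 5 then gives
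$$\|w_{2,D}\|_0\le\|w_{1,D}\|_0\le2C_0\varepsilon n\le cn. \tag{1}$$
This proves Theorem 1(i).

### 6.3 Graphs of large girth

A graph of large girth may contain small dense sets, so Lemma 5 does not apply to it. We instead transfer (1) to the tree and remove rare long-range events with the Lovász local lemma. The constants $r$, $L$ and $g$ are chosen in this order.

**Truncating the warnings.** Let $u_t$ be the $t$-th iterate of $\mathcal F_{1,D}$ from zero. It is computed by a local rule, and $u_t\le w_{1,D}$. Letting $n\to\infty$ in (1) shows that on the tree, for every $t$ and every directed edge $e$,
$$d\cdot\mathbb P(u_t^e>0)\le2C_0\varepsilon. \tag{2}$$

Let $q_t=\mathbb P(u_{t+1}^e\ne u_t^e)$ on the tree. By Proposition 7(b), these probabilities depend neither on $e$ nor on $J$. Each entry increases at most $Q$ times, so $\sum_tq_t\le Q$. Put
$$\theta=\min\{\varepsilon/(2d),\,d^{-4d}\},\qquad M=(Q+1)d^{2T+1},$$
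and fix $r$ with $3d\,q_r^{1/M}\le\theta$.

On $G$, let $R=\{e:u_{r+1}^e\ne u_r^e\}$. Then
$$w_{2,D}\le u_r+w_{1,R}. \tag{3}$$
To see this, let $w$ be the right side. On $R$ and on $D$ we have $w\ge Q$. On every other edge, $u_r$ and $w_{1,R}$ both satisfy the recursion with $\kappa=1$, and
$$\min\{Q,(s+s'-2)_+\}\le\min\{Q,(s-1)_+\}+\min\{Q,(s'-1)_+\}.$$
So $\mathcal F_{2,D}(w)\le w$, which proves (3).

**Witnesses.** A *witness* at $e$ is a finite rooted tree whose vertices are labeled by directed edges, with $e$ at the root, such that:

- the children of a vertex labeled $i\to j$ have distinct labels $k\to i$ with $k\ne j$;
- all leaf labels lie in $R$;
- the subtree formed by any vertex and all its descendants has at most $Q$ times as many inner vertices as leaves.

If an iterate of $\mathcal F_{1,R}$ has value $s>0$ at $e$, there is a witness at $e$ with $Q\cdot\#\text{leaves}-\#\text{inner vertices}\ge s$. For $e\in R$, take a single leaf. Otherwise, join under $e$ the witnesses that induction provides for the positive incoming values.

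If a witness has at least $L\ge2$ vertices, a minimal descendant subtree with at least $L$ vertices is a witness of size in $[L,dL)$.

Put $\rho=dL+r+T$ and assume that the girth exceeds $2\rho+1$. We claim that for $s<dL$,
$$\mathbb P(\text{there is a witness of size }s\text{ at }e)\le(3d)^s\,q_r^{s/M}\le\theta^s. \tag{4}$$
Indeed, there are at most $\binom{(d-1)s}{s-1}\le(3d)^s$ possible labeled trees, and each admissible one has at least $s/(Q+1)$ leaves. Among these we can greedily select at least $s/M$ whose tails are more than $2T$ apart.

Whether $i\to j$ belongs to $R$ depends only on $D$ in the branch behind $i$, to depth $r$. No leaf lies behind another, so the branches of the selected leaves are also more than $2T$ apart. The corresponding events depend on disjoint sets of bits, and each has probability $q_r$. This proves (4). The separation needed here is $2T$, which does not grow with $r$.

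Let $Y$ be $\|u_r\|_0$ plus the number of directed edges having a witness of size less than $L$. By (2) and (4),
$$\mathbb EY\le(2C_0+1)\varepsilon n .$$
Let $B_e$ be the event that $e$ has a witness of size in $[L,dL)$. If no $B_e$ occurs, then (3) gives $\|w_{2,D}\|_0\le Y$.

**Resampling.** We use the following case of the Moser–Tardos theorem [MT10, Theorem 1.2, with all weights equal to $3p$]. Suppose each of $N$ events, determined by independent variables, has probability at most $p$ and shares variables with fewer than $\Delta$ others, where $\Delta\ge2$ and $3p\Delta\le1$. Start from a random sample, and resample the variables of an occurring event until none occurs. Then the expected number of resamplings is at most $6pN$.

Each $B_e$ depends on bits within distance $\rho$ of the tail of $e$. So we may take $N=dn$, $p=2d^{-4dL}$ and $\Delta=d^{2\rho+2}$. Since
$$p\Delta=2d^{-2dL+2r+2T+2},$$
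we can fix $L$ so that $12d\,p\Delta\le\varepsilon$.

One resampling changes each of $Y$, $|V_+|$ and the switch counts by at most $2\Delta$. The number of resamplings times $2\Delta$ has mean at most $\varepsilon n$. For $g$ large, and hence $n$ large, each of the following has probability at least $0.9$:

- Initially $Y\le10(2C_0+1)\varepsilon n$, by Markov's inequality.
- Initially $|V_+|$ and the switch counts are within $\varepsilon n$ of their means, by Chebyshev's inequality.
- Resampling changes each of these quantities by at most $10\varepsilon n$, by Markov's inequality.

When all three hold, the rule applied to the final bits gives a good output, by the choice of $\varepsilon$. Here we use that $D$ covers $x$ for every value of the bits. Each resampling takes constant time, so Theorem 1(ii) follows. ∎

## 7 Partitions for $2H-d\ge3$ are hard for insensitive algorithms

We follow an algorithm along a sequence of random rewirings. We show that $\eta n$ rewirings let its solution move by only $O(\eta^2n)$. Over a linear number of rewirings the solution therefore hardly moves, while the graph forgets it. Throughout, $J\equiv1$ or $J\equiv-1$.

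**Lemma 8.** *Let $G$ and $G'$ be simple $d$-regular graphs on the same nodes, and let $F$ be a set of edges of $G$ with $G-F\subseteq G'$. Let $x,x'$ be configurations, and let $B$ contain every node whose field is at most 2 in $(G,x)$ or in $(G',x')$. Suppose that*

- *each node outside $B$ is an end of at most one edge of $F$, and*
- *the ends of edges of $F$ that lie outside $B$ form an independent set in $G-F$.*

*If $S=\{i:x_i\ne x_i'\}$ spans at most $\frac{11}{10}|S|$ edges of $G$, then $|S|\le12|B|$.*

*Proof.* For $i\in S\setminus B$, the two fields at $i$ sum to at least 6. An edge of $G-F$ contributes zero to this sum if it leaves $S$, and at most 2 otherwise. An edge of $F$ and its replacement in $G'$ contribute at most 2 together. So in $G-F$ the node $i$ has at least three neighbors in $S$ if it meets no edge of $F$, and at least two if it meets one.

Let $n_3$ and $n_2$ count these two kinds of nodes, and let $m$ be the number of edges of $G-F$ inside $S$. Then $2m\ge3n_3+2n_2$. By the independence assumption, also $m\ge2n_2$. Twice the first inequality plus the second gives
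$$5m\ge6(n_3+n_2)\ge6(|S|-|B|).$$
Since $5m\le\frac{11}2|S|$, the claim follows. ∎

Rewiring defines a Markov chain $G_0,G_1,\dots$ on the configuration model. Its transition matrix $\Pi$ is symmetric, so the uniform law is stationary. In a multigraph, fields count edges with multiplicity and loops twice.

**Lemma 9.** *Fix $G_0$ and a configuration $x$ whose groups both have at least $\alpha n$ nodes. Let $A$ be the smaller group if $J\equiv1$ and the larger group if $J\equiv-1$. Let $X_t$ be the sum over $A$ of the fields of $x$ in $G_t$. For $d^2n\le\tau\le2d^2n$,*
$$\mathbb P(X_\tau>|A|)\le e^{-\Omega(n)},$$
*uniformly in $G_0$, $x$ and $\tau$.*

*Proof.* Put $N=dn$, $N_1=d|A|$ and $N_2=N-N_1$. If $\chi_t$ is the number of edges between the groups, then $X_t=J(N_1-2\chi_t)$.

A rewiring changes $\chi_t$ only if it picks half-edges in different groups that are not matched to each other. In that case each of the two edges changes from internal to crossing or conversely. Summing over the picks,
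$$\mathbb E[\chi_{t+1}-\chi_t\mid G_t]=\frac{2}{N^2}\big[N_2(N_1-2\chi_t)+N_1(N_2-2\chi_t)+2\chi_t\big].$$
Hence $\mathbb E[X_{t+1}\mid G_t]=\lambda X_t+(1-\lambda)X_*$, where
$$\lambda=1-\frac{4(N-1)}{N^2}\in\Big[0,1-\frac2N\Big],\qquad X_*=JN_1\Big(1-\frac{2N_2}{N-1}\Big).$$
The choice of $A$ gives $X_*\le1$. So $\mathbb EX_\tau\le1+e^{-2d}d|A|\le1+|A|/2$.

Since $|X_{t+1}-X_t|\le4$, the martingale $\mathbb E[X_\tau\mid G_t]$ has increments at most 8. Azuma's inequality finishes the proof. ∎

*Proof of Theorem 2.* Put $\zeta=\alpha/(d+3)^2$. Choose $\eta>0$ so small that $\beta=800d\eta^2$ and $\delta=\eta^2$ satisfy
$$2\beta\le a_{1/10},\qquad 3d^2\beta/\eta\le\zeta,\qquad\delta\le\zeta .$$
Say that the algorithm *succeeds* on a multigraph if the multigraph is simple and the output is as described in the theorem.

Suppose the theorem fails along a subsequence. By Markov's inequality, we can fix the seed so that the sensitivity is still $o(n)$ and the success probability in the configuration model is at least a constant $p>0$. Run the stationary chain and let $x^t$ be the output on $G_t$.

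Let $K$ be a large even constant, and call the multiples of $K$ *checkpoints*. Divide time into windows of length $\ell=K\lfloor\eta n/K\rfloor$. Let $\nu$ be the smallest even integer with $\tau:=\nu\ell\ge d^2n$. For large $n$ we have $\nu\le3d^2/\eta$ and $\tau\le2d^2n$.

Let $\mathcal E$ be the event that the algorithm succeeds at all checkpoints in $[0,\tau]$, and that the outputs at consecutive checkpoints differ in at most $\beta n$ nodes. We bound $\mathbb P(\mathcal E)$ from both sides.

*Lower bound.* Let $\mathcal S$ be the set of successful instances. Obtain $\Lambda$ from $\Pi^K$ by keeping only the transitions between elements of $\mathcal S$ whose outputs differ in at most $\beta n$ nodes. The matrix $\Lambda$ is symmetric.

A rewiring of a simple graph is non-simple with probability $O(1/n)$. Together with the sensitivity bound and Markov's inequality, this gives, in $L^2$ of the uniform law,
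$$\langle1,\Lambda1\rangle\ge\langle\mathbf 1_{\mathcal S},\Pi^K\mathbf 1_{\mathcal S}\rangle-o(1)=\|\Pi^{K/2}\mathbf 1_{\mathcal S}\|^2-o(1)\ge p^2/2 .$$
As $\tau/K$ is even, the spectral theorem and Jensen's inequality yield
$$\mathbb P(\mathcal E)=\langle1,\Lambda^{\tau/K}1\rangle\ge(p^2/2)^{2d^2n/K}. \tag{5}$$

*Upper bound.* Consider a window starting at time $s$. Its $2\ell$ picked half-edges select independent uniform edges of $G_s$. Let $F$ be the set of selected edges. Then $G_s-F\subseteq G_t$ throughout the window.

Call a pick *crowded* if its edge equals, meets, or is joined by an edge of $G_s$ to the edge of an earlier pick in the window. Each edge is related in this way to at most $2d^2$ edges. So, given the earlier picks, a pick is crowded with probability at most $8d\eta$.

By Lemma 3, the Chernoff bound and Lemma 9, the following hold outside an event of probability $e^{-c'n}$, where $c'>0$ does not depend on $K$:

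1. At the start of each window, every set $S$ with $\beta n\le|S|\le2\beta n$ spans at most $\frac{11}{10}|S|$ edges.
2. Each window has at most $32d\eta^2n$ crowded picks.
3. If the algorithm succeeds on $G_0$, then $X_\tau\le|A|$ for the configuration $x^0$.

We show that these three statements exclude $\mathcal E$. Suppose they hold together with $\mathcal E$.

Assume that in a window starting at $s$, some checkpoint $t$ has $\operatorname{dist}(x^s,x^t)>\beta n$, and take the first one. Then this distance is at most $2\beta n$. Let $B$ consist of the ends of the edges of crowded picks and the nodes with field at most 2 at time $s$ or $t$. We have
$$|B|\le64d\eta^2n+2\delta n\le66d\eta^2n .$$
The edges of the uncrowded picks form an induced matching in $G_s$, so Lemma 8 applies. It gives $\operatorname{dist}(x^s,x^t)\le792d\eta^2n<\beta n$, a contradiction.

Summing over the windows, $\operatorname{dist}(x^0,x^\tau)\le\nu\beta n\le\zeta n$. Hence, in $G_\tau$, the configuration $x^0$ has field at least 3 at all but $\delta n+(d+1)\zeta n\le(d+2)\zeta n$ nodes. Therefore
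$$X_\tau\ge3|A|-(d+3)(d+2)\zeta n\ge2|A|,$$
which contradicts statement 3.

Thus $\mathbb P(\mathcal E)\le e^{-c'n}$. For $K$ large enough this contradicts (5). ∎

## A Appendix

### A.1 Proof of Lemma 3

Let $|S|=s\le n/2$ and $j=\lceil(1+\gamma)s\rceil$. If $S$ spans $j$ edges, then $2j\le ds$, and there are at most $2^{ds}$ ways to choose one half-edge from each of them. Expose the partners of the chosen half-edges in turn. Each lands in $S$ with probability at most $ds/(dn-2j+1)\le2s/n$.

So some set of size $s$ spans $j$ edges with probability at most
$$\binom ns2^{ds}\Big(\frac{2s}n\Big)^{(1+\gamma)s}\le\big[e\,2^{d+2}(s/n)^\gamma\big]^s .$$
Choose $a_\gamma\le1/2$ so that the bracket is at most $1/2$ for $s\le a_\gamma n$. The sum over $s\ge\beta n$ is then at most $2^{1-\beta n}$. The sum over $s\ge1$ tends to zero by dominated convergence. ∎

### A.2 Low-degree polynomials have sublinear sensitivity

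Let $f=(f_1,\dots,f_n)$ be polynomials of degree at most $k$ in the entries of the adjacency matrix, normalized so that $\mathbb E\|f\|^2=O(n)$ in the configuration model. As in [HS25], round by setting $x_i=\operatorname{sign}(f_i-U_i)$, with independent $U_i$ uniform on $[-1,1]$.

Each $f_i$ lies in the span $\mathcal V$ of products of at most $k$ indicators that two given half-edges are matched. Such products are indexed by tuples of at most $2k$ half-edges. This gives a linear map from formal combinations of tuples onto $\mathcal V$ that commutes with permutations of the half-edges.

On tuples, a rewiring acts as a symmetric Markov chain with holding probability at least $1-4k/(dn)$. Its eigenvalues are therefore at least $1-8k/(dn)$, and the same holds for $\Pi$ on the quotient $\mathcal V$. Consequently
$$\mathbb E\|f(G)-f(G')\|^2=2\sum_i\langle f_i,(I-\Pi)f_i\rangle\le\frac{16k}{dn}\,\mathbb E\|f\|^2=O(k).$$

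The rounded outputs differ at $i$ with probability at most $|f_i(G)-f_i(G')|/2$. By Cauchy–Schwarz, and since conditioning on simplicity costs a constant factor, the sensitivity is $O(\sqrt{kn})$. This is $o(n)$ whenever $k=o(n)$.
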